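\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TAP}{\operatorname{TAP}}

\begin{document}

\title[The energy of generalized TAP states]{A short proof of the formula for the energy of generalized TAP states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Panchenko and Subag proved that, in mixed $p$-spin models with Ising spins, all generalized TAP states of a given radius have the same energy, and they expressed it through the Parisi measure. We give a short proof, which freezes the order parameter in the TAP correction and perturbs the resulting one-site potential. It uses none of the earlier theorems on the generalized TAP free energy. It yields the TAP representation and the ancestral property along the way, and it is the same at positive and at zero temperature. The identity behind the energy formula also gives short proofs of the results on the order parameter and the gradient of the zero-temperature TAP correction.
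\end{abstract}

\maketitle

\section{Introduction and main results}

Thouless, Anderson and Palmer \cite{TAP} proposed to describe a spin glass by a random function of the magnetizations, equal to the energy plus a deterministic correction. For mixed $p$-spin models with Ising spins, Chen and Panchenko \cite{CP} justified this at the level of pure states. Following Subag's work on spherical models \cite{Subag}, Chen, Panchenko and Subag \cite{CPS1} found the correction that applies at every level of the Parisi tree. In the sequel \cite{CPS2}, they computed the energy of the near maximizers of this generalized TAP free energy and carried the theory to zero temperature. Our main purpose is to give a simpler proof of the energy formula, \cite[Theorem 5]{CPS2}. We also recover the five zero-temperature theorems of that paper.

The proof in \cite{CPS2} differentiates the TAP free energy in the temperature. This requires the convexity and the derivative of the correction as a function of $\beta$, the derivative of the Parisi formula, and the convergence of the order parameter of a TAP state to the Parisi measure. The argument rests on the first three main theorems of \cite{CPS1}, including the computation of the free energy of replicated bands, and on the uniqueness of the order parameter.

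We keep the temperature fixed and use none of these results. Once the order parameter is frozen at the Parisi measure, the correction is a one-site potential. Perturbing this potential in Guerra's bound determines the empirical measure of every near maximizer, hence its correction, hence its energy. Our one input on the Hamiltonian is the Parisi formula for soft spins from \cite{CP}. If the TAP representation is taken as known, as it is in \cite{CPS2}, only the upper bound in that formula is needed (Remark \ref{rmk}).

The closest recent work is by Boursier \cite{Bou} and Pei \cite{Pei}, on large deviations of the TAP maximum at positive temperature. For mixtures that are convex on $[-1,1]$, Boursier bounds this maximum by a direct Guerra-type comparison, and Pei determines the empirical measure of the near maximizers, with exponential error bounds. In that case the convergence \eqref{eq:law} below is therefore due to Pei. Here the mixture need not be convex and the temperature may be zero. Other borrowed ideas are credited where they appear.

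\subsection{The model and the TAP correction}
For $m\in[-1,1]^N$, let
\[
H_N(m)=\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}m_{i_1}\cdots m_{i_p},
\qquad \xi(s)=\sum_{p\ge2}\beta_p^2s^p,
\]
where the $g$'s are independent standard Gaussians and $0<\sum_p2^p\beta_p^2<\infty$.\footnote{The sum in \cite{CPS2} formally starts at $p=1$, but the formulas there presuppose $\xi'(0)=0$. Otherwise the Parisi functional needs an additional Gaussian average, and the two expressions for the energy in \cite[Theorem 5]{CPS2} differ by $\beta\xi'(0)\int_0^1\zeta_\beta^*(s)\,ds$.} We write
\[
R(m,m')=\frac{m\cdot m'}{N},\qquad \mu_m=\frac1N\sum_{i\le N}\delta_{m_i},\qquad S_N(q)=\{m\in[-1,1]^N:R(m,m)=q\}.
\]

Fix $\beta\in(0,\infty]$. Let $\phi(x)=\beta^{-1}\log2\cosh\beta x$, understood as $|x|$ if $\beta=\infty$. An \emph{order parameter} on $[q,r)$ is a nonnegative, nondecreasing, right-continuous, integrable function $\gamma$. It is the distribution function of a measure $d\gamma$, whose support in $[q,r)$ we denote by $\supp\gamma$. When necessary, we extend $\gamma$ by zero to $[0,q)$. Let $\NN_q^\beta$ be the set of order parameters on $[q,1)$ with $\gamma\le\beta$. Let $\Theta_\gamma$ solve the Parisi PDE
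\begin{equation}\label{eq:pde}
\partial_s\Theta=-\frac{\xi''(s)}2\bigl(\partial_{xx}\Theta+\gamma(s)(\partial_x\Theta)^2\bigr)
\end{equation}
with $\Theta_\gamma(1,\cdot)=\phi$, and let $\Lambda_\gamma(q,a)=\inf_x(\Theta_\gamma(q,x)-ax)$ for $|a|\le1$. If $q<1$ and $|a|<1$, the infimum is attained at a unique point $x_\gamma(q,a)$. For a probability measure $\mu$ on $[-1,1]$ with second moment $q$, set
\begin{equation}
T_\beta(\mu,\gamma)=\int\Lambda_\gamma(q,a)\,d\mu(a)-\frac12\int_q^1s\xi''\gamma\,ds,
\qquad T_\beta(\mu)=\inf_{\gamma\in\NN_q^\beta}T_\beta(\mu,\gamma).
\end{equation}
In the notation of \cite{CPS2}, $T_\infty=\TAP^\infty$, while for finite $\beta$ the substitution $\gamma=\beta\zeta$, $\Theta_\gamma(s,x)=\beta^{-1}\Phi^\beta_\zeta(s,\beta x)$ gives $T_\beta=\beta^{-1}\TAP^\beta$.

Since $\Theta_\gamma(0,\cdot)$ is even and convex, $T_\beta(\delta_0,\cdot)$ is the Parisi functional. We denote its minimum by $\PP$ and its minimizer by $\gamma^*$. For finite $\beta$, $\gamma^*=\beta\zeta_\beta^*$, where $\zeta^*_\beta$ is the Parisi measure, and $\PP$ is the limit of $(\beta N)^{-1}\log\sum_{\bs\in\{\pm1\}^N}e^{\beta H_N(\bs)}$ \cite{Tal,Pan}. For $\beta=\infty$, $\PP$ is the limit of $\max_{\bs}H_N(\bs)/N$ \cite{AC17}.

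One more constant is attached to $\mu$ and a minimizer $\gamma$ of $T_\beta(\mu,\cdot)$ when $q<1$:
\begin{equation}\label{eq:Delta}
\Delta(\mu)=0\ \text{ if }\beta<\infty,\qquad
\Delta(\mu)=\frac{T_\infty(\mu)-\int_q^1(\xi'(s)-\xi'(q))\gamma(s)\,ds}{\xi'(1)-\xi'(q)}\ \text{ if }\beta=\infty.
\end{equation}

\subsection{The energy of generalized TAP states}
Consider the TAP free energy and its frozen version,
\[
f(m)=\frac{H_N(m)}N+T_\beta(\mu_m)\ \le\ f^*(m)=\frac{H_N(m)}N+T_\beta(\mu_m,\gamma^*).
\]
Given $q\in\supp\gamma^*$ and $0\le\eps_N\to0$, the generalized TAP states form the set
\[
M_N=\Bigl\{m\in S_N(q):f(m)\ge\max_{S_N(q)}f-\eps_N\Bigr\}.
\]

\begin{thm}[Energy of TAP states]\label{thm:energy}
For any $\beta\in(0,\infty]$ and $q\in\supp\gamma^*$, almost surely,
\[
\lim_{N\to\infty}\max_{m\in M_N}\Bigl|\frac{H_N(m)}N-E(q)\Bigr|=0,\qquad
\lim_{N\to\infty}\max_{m\in M_N}\bigl|T_\beta(\mu_m)-(\PP-E(q))\bigr|=0,
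\]
where
\[
E(q)=\int_0^q\xi''(s)\Bigl(\Delta(\delta_0)+\int_s^1\gamma^*(t)\,dt\Bigr)ds
=\xi'(q)\Delta(\delta_0)+\int_0^1\xi'(s\wedge q)\gamma^*(s)\,ds.
\]
\end{thm}

For finite $\beta$ this is \cite[Theorem 5]{CPS2}. (The point $1$ is not in the support of $\zeta_\beta^*$; see the proof of Lemma \ref{lem:opt}.) The case $\beta=\infty$ is not stated there.

The same argument proves the next result. Let $X$ solve
\[
dX_s=\xi''(s)\gamma^*(s)\partial_x\Theta_{\gamma^*}(s,X_s)\,ds+\xi''(s)^{1/2}dW_s,\qquad X_0=0,
\]
and let $\mu_q$ be the law of $\partial_x\Theta_{\gamma^*}(q,X_q)$. This measure describes the ancestor states of the Parisi ansatz \cite{MV,AJ}.

\begin{thm}[TAP representation and ancestral property]\label{thm:rep}
For any $\beta\in(0,\infty]$ and $q\in\supp\gamma^*$,
\begin{equation}\label{eq:anc}
T_\beta(\mu_q)=T_\beta(\mu_q,\gamma^*)=\PP-E(q).
\end{equation}
Almost surely, both $\max_{S_N(q)}f$ and $\max_{S_N(q)}f^*$ converge to $\PP$, and
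\begin{equation}\label{eq:law}
\mu_{m^N}\to\mu_q\ \text{ weakly, for every choice of }m^N\in M_N.
\end{equation}
\end{thm}

This contains \cite[Theorems 2 and 3]{CPS1}, their zero-temperature versions \cite[Theorems 9 and 11]{CPS2}, and the equality in \cite[Theorem 7]{CPS2}. (For $\beta=\infty$ and $q=1$ the correction vanishes and the representation is a tautology.)

\subsection{Further results at zero temperature}
The last three statements are \cite[Theorems 8, 10 and 12]{CPS2}. They are not used for Theorems \ref{thm:energy} and \ref{thm:rep}. Let
\[
T^\beta_{N,n}(m,\eps,\delta)=\frac1{\beta nN}\log\sum\exp\Bigl(\beta\sum_{i\le n}\bigl(H_N(\bs^i)-H_N(m)\bigr)\Bigr),
\]
where the outer sum is over $\bs^1,\dots,\bs^n\in\{\pm1\}^N$ with $|R(\bs^i,m)-R(m,m)|<\eps$ for all $i$ and $|R(\bs^i,\bs^j)-R(m,m)|<\delta$ for $i\ne j$. For $\beta=\infty$ we take the limit of this expression, which is a maximum. For finite $\beta$, \cite[Theorem 1]{CPS1} says that, given $c,t>0$, for all sufficiently small $\eps,\delta$, all sufficiently large $n$, and then all large $N$,
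\begin{equation}\label{eq:band}
\p\bigl(|T^\beta_{N,n}(m,\eps,\delta)-T_\beta(\mu_m)|<t\text{ for all }m\in[-1,1]^N\bigr)>1-e^{-cN}.
\end{equation}

\begin{thm}[TAP correction]\label{thm:corr}
The statement \eqref{eq:band} also holds for $\beta=\infty$.
\end{thm}

As in \cite{CPS2}, this is deduced from the case of finite $\beta$, of which we offer no new proof. It is the only place where we use a result of \cite{CPS1}.

\begin{thm}[Order parameter]\label{thm:min}
For every $\mu$ with second moment $q$, the functional $T_\infty(\mu,\cdot)$ has a unique minimizer $\gamma_\mu$ in $\NN^\infty_q$.
\end{thm}

\begin{thm}[Gradient]\label{thm:grad}
The function $m\mapsto T_\infty(\mu_m)$ is continuously differentiable on $(-1,1)^N$. With $q=R(m,m)$, $\gamma_m=\gamma_{\mu_m}$ and $\chi(m)=\Delta(\mu_m)+\int_q^1\gamma_m\,ds$,
\begin{equation}\label{eq:grad}
\nabla T_\infty(\mu_m)=-\frac1N\bigl(x_{\gamma_m}(q,m_i)+\xi''(q)\chi(m)m_i\bigr)_{i\le N}.
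\end{equation}
\end{thm}

\section{The Parisi PDE and its martingale}

In this section we state the known results that we use and prove two lemmas. For a continuous function $J$ on $[-1,1]$, let $\widehat J(x)=\max_{|a|\le1}(ax+J(a))$. Then $\phi=\widehat J_\beta$, where $J_\beta(a)$ is $1/\beta$ times the entropy of a $\pm1$ variable with mean $a$, and $J_\infty=0$. We write $B_s=\int_0^s\xi''(t)^{1/2}dW_t$.

\subsection{Known results}
The following facts on the PDE are standard; see \cite{AC15,JT}, \cite[Section 2.1]{CHL} and \cite[Section 2.2]{CP}. For an order parameter $\gamma$ on $[q,r)$, let $\Psi=\Psi^J_\gamma$ solve \eqref{eq:pde} on $[q,r]$ with $\Psi(r,\cdot)=\widehat J$. It is continuous, and it is convex and $1$-Lipschitz in $x$. Its $x$-derivatives are bounded and continuous on $[q,r']\times\Reals$ for $r'<r$, and It\^o's formula applies to $\Psi$ and to these derivatives. For $\Theta_\gamma$ with $\beta<\infty$, this holds up to time $1$. For every $\beta$ and $s<1$, the function $\partial_x\Theta_\gamma(s,\cdot)$ is strictly increasing.

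If $w$ is progressively measurable, $|w|\le1$, and $Y_s=x+\int_q^s\xi''\gamma w\,dt+B_s-B_q$, then It\^o's formula gives
\begin{equation}\label{eq:control}
\Psi(q,x)=\e\Bigl[\widehat J(Y_r)-\frac12\int_q^r\xi''\gamma w_s^2\,ds\Bigr]
+\frac12\,\e\int_q^r\xi''\gamma\bigl(w_s-\partial_x\Psi(s,Y_s)\bigr)^2ds.
\end{equation}
Thus $\Psi(q,x)$ is the maximum over $w$ of the first term, which is the \emph{control representation}. The optimal control is $u_s=\partial_x\Psi(s,X_s)$, where $dX_s=\xi''\gamma u_s\,ds+dB_s$ and $X_q=x$. With $v_s=\partial_{xx}\Psi(s,X_s)$, for $s<r$,
\begin{equation}\label{eq:ito}
du_s=v_s\,dB_s,\qquad d\,\e v_s=-\xi''\gamma\,\e v_s^2\,ds=-\gamma\,d\,\e u_s^2 .
\end{equation}
The bounded martingale $u$ has a limit $u_r$, which is a subgradient of $\widehat J$ at $X_r$.

Suppose that $w$ is a martingale with $w_q=a$. Then $\e w_rw_s=\e w_s^2$, and inserting $\widehat J(Y_r)\ge w_rY_r+J(w_r)$ into \eqref{eq:control} gives
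\begin{equation}\label{eq:mart}
\Psi(q,x)-ax\ \ge\ \e\bigl[w_r(B_r-B_q)+J(w_r)\bigr]+\frac12\int_q^r\xi''\gamma\,\e w_s^2\,ds,
\end{equation}
with equality if $J$ is concave and $w=u$. This is the elementary half of the martingale duality of \cite{EMS,Mou}.

We also use the first variation formula \cite[Theorem 2]{Chen}, \cite[Section 2]{CHL}. If $\gamma_\theta=\gamma+\theta(\gamma'-\gamma)$ and $u$ is the optimal control for $\Theta_\gamma(q,x)$, then
\begin{equation}\label{eq:var}
\frac{d}{d\theta}\Theta_{\gamma_\theta}(q,x)\Big|_{\theta=0^+}=\frac12\int_q^1\xi''(\gamma'-\gamma)\,\e u_s^2\,ds,
\end{equation}
and the difference quotients are bounded uniformly in $x$. (For any $q$ and $\beta$, subtracting the two PDEs shows that the difference quotient is $\frac12\int_q^1\xi''(\gamma'-\gamma)\e\,\partial_x\Theta_{\gamma_\theta}(s,Z_s)^2ds$, where $Z$ starts at $x$ and has drift $\frac12\xi''\gamma\,\partial_x(\Theta_\gamma+\Theta_{\gamma_\theta})$. By convexity, $\partial_x\Theta_{\gamma_\theta}\to\partial_x\Theta_\gamma$ uniformly away from time $1$, so $Z_s\to X_s$ by Gronwall's inequality.)

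Finally, we state the Parisi formula for soft spins \cite[Theorem 5]{CP}, which allows odd $p$. For $q\in(0,1)$, $\lambda\in\Reals$ and an order parameter $\gamma$ on $[0,q)$, let
\[
\QQ_J(\lambda,\gamma)=\Psi_\gamma^{J+\lambda(a^2-q)}(0,0)-\frac12\int_0^qs\xi''\gamma\,ds.
\]
Then, for every continuous $J$, almost surely,
\begin{equation}\label{eq:soft}
\lim_{N\to\infty}\max_{m\in S_N(q)}\Bigl(\frac{H_N(m)}N+\int J\,d\mu_m\Bigr)=\inf_{\lambda,\gamma}\QQ_J(\lambda,\gamma).
\end{equation}
The upper bound is Guerra's \cite{Guerra}. In \cite{CP} the left side is the limit, as $N\to\infty$ and then $\eps\downarrow0$, of the expected maximum over $|R(m,m)-q|<\eps$. This is equivalent. Indeed, moving such an $m$ towards the origin or towards a nearest vertex of the cube, we reach $m'\in S_N(q)$ with $\|m-m'\|^2\le\sum_i|m_i^2-m_i'^2|<N\eps$. By Dudley's bound and the uniform continuity of $J$, the expected maximum changes by $o(1)$ as $\eps\downarrow0$, uniformly in $N$. Gaussian concentration then removes the expectation.

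\subsection{Continuity and optimality}
Let $\bar\Theta_\gamma(s,x)$ and $\bar\Lambda_\gamma(s,a)$ be obtained from $\Theta_\gamma(s,x)$ and $\Lambda_\gamma(s,a)$ by subtracting $\frac12\int_s^1\xi''\gamma\,dt$, so that
\begin{equation}\label{eq:bar}
T_\beta(\mu,\gamma)=\int\bar\Lambda_\gamma(q,a)\,d\mu(a)+\frac12\int_q^1(1-s)\xi''\gamma\,ds.
\end{equation}
As in \cite[Lemma 20]{CPS2}, the control representation gives
\begin{equation}\label{eq:sand}
|x|\le\bar\Theta_\gamma(s,x)\le\e\phi(x+B_1-B_s)=\Theta_0(s,x).
\end{equation}
For the lower bound take $w\equiv\pm1$. For the upper bound use that $\phi$ is $1$-Lipschitz and $|w|-w^2/2\le1/2$.

\begin{lem}\label{lem:cont}
We have $\bar\Lambda_\gamma\ge0$ and $\bar\Lambda_\gamma(q,\pm1)=0$. If $\mu_n\to\mu$ weakly and all these measures have second moment $q$, then $T_\beta(\mu_n,\gamma)\to T_\beta(\mu,\gamma)$ uniformly in $\gamma$. In particular, $T_\beta(\mu_n)\to T_\beta(\mu)$.
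\end{lem}

\begin{proof}
By \eqref{eq:sand}, $0\le\bar\Lambda_\gamma(q,a)\le\Lambda_0(q,a)$. Since $\Theta_0(q,x)-|x|\to0$ as $|x|\to\infty$, the even function $\Lambda_0(q,a)$ vanishes at $a=1$ and tends to zero as $a\uparrow1$. The increments of a concave function over intervals of a given length are extremal at the ends of its domain. Hence, for $|a-b|\le1$,
\[
|\bar\Lambda_\gamma(q,a)-\bar\Lambda_\gamma(q,b)|\le\Lambda_0(q,1-|a-b|).
\]
The functions $\bar\Lambda_\gamma(q,\cdot)$ are thus uniformly bounded and equicontinuous, and weak convergence is uniform over such a family.
\end{proof}

Let $\mu$ have second moment $q<1$, and let $\gamma\in\NN^\beta_q$. The \emph{process of $(\mu,\gamma)$} is defined as follows. Sample $a$ from $\mu$, independently of the increments of $W$ after time $q$. If $|a|<1$, let $X,u,v$ be as above for $\Psi=\Theta_\gamma$ and $X_q=x_\gamma(q,a)$. If $|a|=1$, let $u\equiv a$ and $v\equiv0$. In both cases $u_q=a$, so the continuous function
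\[
\rho(s)=\e u_s^2-s
\]
vanishes at $q$. Apply \eqref{eq:mart} to $\Theta_{\gamma'}$ with $w=u$, minimize over $x$ and average over $a$. We get
\begin{equation}\label{eq:dual}
T_\beta(\mu,\gamma')\ge\e\bigl[u_1(B_1-B_q)+J_\beta(u_1)\bigr]+\frac12\int_q^1\xi''\gamma'\rho\,ds,
\quad\text{with equality for }\gamma'=\gamma.
\end{equation}
For $|a|=1$, the equality comes from $\bar\Lambda_\gamma(q,\pm1)=0$.

The next lemma is the only computation behind both the energy and the gradient. For the Parisi measure at finite $\beta$, the first-order conditions are well known, and part (iii) appears in \cite[Section 8]{CPS2}.

\begin{lem}\label{lem:opt}
If $\gamma$ minimizes $T_\beta(\mu,\cdot)$ on $\NN_q^\beta$, then the process of $(\mu,\gamma)$ satisfies the following.
\begin{enumerate}
\item[(i)] $\int_q^1\xi''(\gamma'-\gamma)\rho\,ds\ge0$ for all $\gamma'\in\NN_q^\beta$.
\item[(ii)] If $r\in\supp\gamma$, then $\rho(r)=0$, and $\int_q^r\xi''\gamma'\rho\,ds\ge0=\int_q^r\xi''\gamma\rho\,ds$ for every order parameter $\gamma'$ on $[q,r)$.
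\item[(iii)] $\e v_s+\gamma(s)\rho(s)=\Delta(\mu)+\int_s^1\gamma\,dt$ for all $s\in[q,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $|a|<1$ and $x=x_\gamma(q,a)$, we have $\Lambda_{\gamma_\theta}(q,a)-\Lambda_\gamma(q,a)\le\Theta_{\gamma_\theta}(q,x)-\Theta_\gamma(q,x)$. For $|a|=1$, the left side equals $\frac\theta2\int_q^1\xi''(\gamma'-\gamma)\,ds$. Integrate over $\mu$, divide by $\theta$, and use \eqref{eq:var} and the minimality of $\gamma$.

(ii) Let $G(t)=\int_t^1\xi''\rho\,ds$. By Fubini's theorem, (i) says that $\gamma$ minimizes $\int G\,d\gamma'$ over $\NN^\beta_q$. Therefore $G$ attains its minimum at every $r\in\supp\gamma$, since otherwise we could lower the integral by moving the mass near $r$. If $r>q$, then $G'(r)=0$ and so $\rho(r)=0$. If $r=q$, we know this already. The other two claims follow from
\[
\int_q^r\xi''\gamma'\rho\,ds=\int_{[q,r)}\bigl(G(t)-G(r)\bigr)\,d\gamma'(t).
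\]

(iii) By \eqref{eq:ito} and (ii),
\[
d(\e v_s+\gamma\rho)=-\gamma\,(d\rho+ds)+\gamma\,d\rho+\rho\,d\gamma=-\gamma\,ds .
\]
So (iii) holds with some constant $\Delta$ in place of $\Delta(\mu)$, and it remains to identify it.

Let $\beta<\infty$. Then $|u_1|<1$, so $\rho(1)<0$ and $\min G<0=G(1)$. Hence $\supp\gamma$ stays away from $1$. Also $\gamma(1-)=\beta$, since otherwise adding mass at a minimum of $G$ would lower $\int G\,d\gamma$. As $\phi''=\beta(1-\phi'^2)$, we have $\e v_1=-\beta\rho(1)$. Letting $s\uparrow1$ gives $\Delta=0$.

Let $\beta=\infty$. Taking $\gamma'=0$ and $\gamma'=2\gamma$ in (i) gives $\int_q^1\xi''\gamma\rho\,ds=0$. By \eqref{eq:dual} and \eqref{eq:ito},
\[
T_\infty(\mu)=\e u_1(B_1-B_q)=\int_q^1\xi''\,\e v_s\,ds=\int_q^1\xi''(s)\Bigl(\Delta+\int_s^1\gamma\,dt\Bigr)ds,
\]
which is \eqref{eq:Delta}.
\end{proof}

\section{Energy and ancestral property of TAP states}

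This section contains the proof of Theorems \ref{thm:energy} and \ref{thm:rep}. If $q=0$, then $S_N(q)=\{0\}$, $\mu_q=\delta_0$, $E(q)=0$, and there is nothing to prove. Let $q\in\supp\gamma^*$ be positive. Let $X,u,v,\rho$ belong to the process of $(\delta_0,\gamma^*)$, so that $\mu_q$ is the law of $u_q$. Write
\[
\Theta=\Theta_{\gamma^*},\qquad\Lambda=\Lambda_{\gamma^*}(q,\cdot),\qquad c=\frac12\int_q^1s\xi''\gamma^*ds.
\]
On $S_N(q)$ we have $f^*(m)=H_N(m)/N+\int\Lambda\,d\mu_m-c$, so \eqref{eq:soft} applies to $f^*$. By convex duality $\widehat\Lambda=\Theta(q,\cdot)$. Hence $\Psi^\Lambda_{\gamma^*}=\Theta$ on $[0,q]$, and
\begin{equation}\label{eq:touch}
\QQ_\Lambda(0,\gamma^*)=\PP+c.
\end{equation}
This observation is used in \cite[Section 4]{CPS2}, and in \cite{CP} for the largest point of the support.

\medskip
\noindent\textbf{Step 1: the frozen maximum.}
Apply \eqref{eq:mart} on $[0,q]$ with $w=u$, and then Lemma \ref{lem:opt}(ii). For all $(\lambda,\gamma)$,
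\[
\QQ_\Lambda(\lambda,\gamma)\ge\e u_qB_q+\int\Lambda\,d\mu_q+\lambda\rho(q)+\frac12\int_0^q\xi''\gamma\rho\,ds
\ge\e u_qB_q+\int\Lambda\,d\mu_q,
\]
with equality throughout at $(0,\gamma^*)$. By \eqref{eq:ito} and Lemma \ref{lem:opt}(ii) and (iii),
\[
\e u_qB_q=\int_0^q\xi''\,\e v_s\,ds=\int_0^q\xi''(\e v_s+\gamma^*\rho)\,ds=E(q).
\]
The measure $\mu_q$ has second moment $q$, because $\rho(q)=0$. So \eqref{eq:soft} and \eqref{eq:touch} give, almost surely,
\begin{equation}\label{eq:frozen}
\lim_{N\to\infty}\max_{S_N(q)}f^*=\PP=E(q)+T_\beta(\mu_q,\gamma^*).
\end{equation}
Since $X_q=x_{\gamma^*}(q,u_q)$, the restriction of our process to $[q,1]$ is the process of $(\mu_q,\gamma^*)$. For $\gamma'\in\NN^\beta_q$, extended by zero, Lemma \ref{lem:opt}(i) and (ii) give $\int_q^1\xi''(\gamma'-\gamma^*)\rho\,ds\ge0$. By \eqref{eq:dual}, $T_\beta(\mu_q,\gamma')\ge T_\beta(\mu_q,\gamma^*)$. This proves \eqref{eq:anc}.

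\medskip
\noindent\textbf{Step 2: perturbing the potential.}
We claim that, for continuous $g$ and $t\downarrow0$,
\begin{equation}\label{eq:tilt}
\QQ_{\Lambda+tg}(0,\gamma^*)\le\PP+c+t\int g\,d\mu_q+o(t).
\end{equation}
Let $D=\Psi^{\Lambda+tg}_{\gamma^*}-\Theta$ on $[0,q]\times\Reals$, and let $K=1+\gamma^*(q)$. The control representation gives $|D|\le t\|g\|_\infty$. Subtracting the two PDEs, we find that $e^{KD(s,X_s)}$ has drift
\[
\frac{\xi''}2K(K-\gamma^*)(\partial_xD)^2e^{KD}\ge0 .
\]
It is therefore a bounded submartingale, and
\[
D(0,0)\le K^{-1}\log\e e^{KD(q,X_q)}=\e D(q,X_q)+O(t^2).
\]
For fixed $x$, let $a_t$ maximize $ax+\Lambda(a)+tg(a)$. Then $D(q,x)\le tg(a_t)$, and $a_t$ converges to the unique maximizer of $ax+\Lambda(a)$, which is $\partial_x\Theta(q,x)$. By Fatou's lemma, $\e D(q,X_q)\le t\,\e g(u_q)+o(t)$. Together with \eqref{eq:touch}, this proves \eqref{eq:tilt}.

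\medskip
\noindent\textbf{Step 3: conclusion.}
We work on the almost sure event where \eqref{eq:soft} holds for $J=\Lambda$ and for all $J=\Lambda+tg$ with $t$ rational and $g(a)=\pm a^k$, $k\ge1$. Let $m^N\in S_N(q)$ be any sequence with $\liminf f^*(m^N)\ge\PP$. By \eqref{eq:soft} and \eqref{eq:tilt},
\[
\PP+t\limsup_{N\to\infty}\int g\,d\mu_{m^N}\le\PP+t\int g\,d\mu_q+o(t).
\]
Letting $t\downarrow0$ shows that all moments converge, so $\mu_{m^N}\to\mu_q$. By Lemma \ref{lem:cont} and \eqref{eq:anc}, both $T_\beta(\mu_{m^N})$ and $T_\beta(\mu_{m^N},\gamma^*)$ converge to $\PP-E(q)$. Since $f^*(m^N)\to\PP$ by \eqref{eq:frozen}, it follows that
\[
H_N(m^N)/N\to E(q)\qquad\text{and}\qquad f(m^N)\to\PP .
\]
First apply this to the maximizers of $f^*$. As $f\le f^*$, we obtain $\max_{S_N(q)}f\to\PP$. Then every sequence $m^N\in M_N$ satisfies $f^*(m^N)\ge f(m^N)\to\PP$, so the same conclusions hold for it. Since the sequence is arbitrary, the limits are uniform over $M_N$. This proves both theorems.\qed

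\begin{remark}\label{rmk}
The lower bound in \eqref{eq:soft} served only to prove that $\max_{S_N(q)}f\to\PP$. If one quotes this limit from \cite[Theorem 2]{CPS1}, then Theorem \ref{thm:energy} for finite $\beta$ needs only Guerra's upper bound, at the single point $(\lambda,\gamma)=(0,\gamma^*)$.
\end{remark}

\section{The correction and its minimizer at zero temperature}

Here we prove Theorems \ref{thm:corr} and \ref{thm:min}. From now on, $\Theta_\gamma$ refers to $\beta=\infty$. The control representation gives $0\le T_\beta(\mu,\gamma)-T_\infty(\mu,\gamma)\le(\log2)/\beta$ for $\gamma\in\NN_q^\beta$. On $[q,r]$, it reads
\[
\bar\Theta_\gamma(q,x)=\max_w\e\Bigl[\bar\Theta_\gamma(r,Y_r)-\frac12\int_q^r\xi''\gamma(1+w_s^2)\,ds\Bigr].
\]
By \eqref{eq:sand}, $0\le\bar\Theta_\gamma(r,y)-|y|\le\omega(r):=(\xi'(1)-\xi'(r))^{1/2}$. Hence, for $q\le r\le 1$,
\begin{equation}\label{eq:local}
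\sup_x|\bar\Theta_\gamma(q,x)-\bar\Theta_{\gamma'}(q,x)|\le2\int_q^r\xi''|\gamma-\gamma'|\,ds+\omega(r).
\end{equation}
The cut at time $r$ is borrowed from \cite[Section 5]{CPS2}. Working with $\bar\Theta$ removes the need to track the mass that escapes to $1$.

\begin{lem}\label{lem:zero}
\textup{(i)} As $\beta\to\infty$, $T_\beta(\mu)\to T_\infty(\mu)$ uniformly in $\mu$.

\textup{(ii)} Let $\mu_n\to\mu$ weakly, with second moments $q_n\to q<1$, and let $\gamma_n\in\NN^\infty_{q_n}$ have bounded integrals. Along a subsequence, $\gamma_n$ converges a.e.\ to some $\gamma\in\NN^\infty_q$, $\bar\Theta_{\gamma_n}(q_n,\cdot)\to\bar\Theta_\gamma(q,\cdot)$ uniformly, and $T_\infty(\mu,\gamma)\le\liminf T_\infty(\mu_n,\gamma_n)$.
\end{lem}

\begin{proof}
(i) Clearly $T_\infty(\mu)\le T_\beta(\mu)$. Since $T_\infty(\mu,0)\le\omega(0)$, in the definition of $T_\infty(\mu)$ we may restrict to $\gamma$ with $T_\infty(\mu,\gamma)\le\omega(0)$. By \eqref{eq:bar}, these satisfy $\int_q^1(1-s)\xi''\gamma\,ds\le2\omega(0)$. So, for $r<1$, $\gamma(r)$ is at most a constant $C_r$ that does not depend on $\mu$. For $\beta\ge C_r$, \eqref{eq:bar} and \eqref{eq:local}, with $r\vee q$ in place of $r$, give
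\[
T_\beta(\mu)\le T_\beta(\mu,\gamma\wedge\beta)\le T_\infty(\mu,\gamma)+\omega(r)+(\log2)/\beta .
\]
Take the infimum over $\gamma$, let $\beta\to\infty$, and then let $r\uparrow1$.

(ii) The functions $(1-s)\gamma_n(s)\le\int\gamma_n$ are uniformly bounded. By Helly's theorem, a subsequence of $\gamma_n$ converges a.e., and in $L^1[0,r]$ for all $r<1$. The limit $\gamma$ is integrable by Fatou's lemma. The uniform convergence follows from \eqref{eq:local}, since \eqref{eq:pde} makes $\bar\Theta_\gamma$ Lipschitz in time near $q$. The last claim follows from \eqref{eq:bar} and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:corr}}
We have $0\le T^\beta_{N,n}-T^\infty_{N,n}\le(\log2)/\beta$. By Lemma \ref{lem:zero}(i), there is a finite $\beta$ with $(\log2)/\beta+\sup_\mu|T_\beta(\mu)-T_\infty(\mu)|<t/2$. Apply \eqref{eq:band} with this $\beta$ and with $t/2$.\qed

\subsection{Proof of Theorem \ref{thm:min}}
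We may assume $q<1$. For finite $\beta$, the functional $T_\beta(\mu,\cdot)$ is $L^1$-Lipschitz on the compact set $\NN^\beta_q$, so it has a minimizer $\gamma_\beta$. By Lemma \ref{lem:opt}(iii), and (i) with $\gamma'=0$,
\[
\int_q^1(\xi'(s)-\xi'(q))\gamma_\beta\,ds=\int_q^1\xi''(\e v_s+\gamma_\beta\rho)\,ds\le\e u_1(B_1-B_q)\le\omega(0).
\]
(A bound of this kind is obtained in \cite[Lemma 22]{CPS2} by differentiating in $\beta$.) Both factors in the first integral are nondecreasing, so Chebyshev's integral inequality gives
\begin{equation}\label{eq:apriori}
\int_q^1\gamma_\beta\,ds\le\frac{(1-q)\,\omega(0)}{\int_q^1(\xi'(s)-\xi'(q))\,ds}.
\end{equation}
Moreover, $T_\infty(\mu,\gamma_\beta)\le T_\beta(\mu)\to T_\infty(\mu)$. By Lemma \ref{lem:zero}(ii), a subsequential limit of $\gamma_\beta$ minimizes $T_\infty(\mu,\cdot)$. This limit also satisfies \eqref{eq:apriori}.

Uniqueness follows the strict convexity argument of \cite{AC15,CHL}. Suppose that $\gamma\ne\gamma'$ are minimizers, labelled so that $\gamma'\not\equiv0$, with processes $(X,u,v)$ and $(X',u',v')$. By Lemma \ref{lem:opt}(i), equality holds in \eqref{eq:dual} for $\gamma'$. Since $q<1$, there is then a starting value $a\in(-1,1)$ for which \eqref{eq:mart} is an equality with $\Psi=\Theta_{\gamma'}$, $x=x_{\gamma'}(q,a)$ and $w=u$. Start both processes from this $a$.

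The last term of \eqref{eq:control} must vanish. Hence $Y=X'$, and $u_s=u'_s$ for a.e.\ $s$ with $\gamma'(s)>0$. Such times come arbitrarily close to $1$, so the martingales $u$ and $u'$ coincide. By \eqref{eq:ito}, $v=v'$ and $(\gamma-\gamma')\e v_s^2=0$ a.e. For $q<s<1$, the law of $X_s$ has full support by Girsanov's theorem, and $\partial_{xx}\Theta_\gamma(s,\cdot)\not\equiv0$. Thus $\e v_s^2>0$ and $\gamma=\gamma'$, a contradiction.\qed

\section{Gradient of the zero-temperature correction}

It remains to prove Theorem \ref{thm:grad}. Write $T(m)=T_\infty(\mu_m)$, and let $V(m)$ be the right side of \eqref{eq:grad}.

\medskip
\noindent\textbf{Step 1: an upper tangent.}
Fix $m\in(-1,1)^N$. Let $\gamma=\gamma_m$, $h_i=x_\gamma(q,m_i)$, and
\[
L(s)=\frac1N\sum_{i\le N}\Theta_\gamma(s,h_i)-\frac12\int_s^1t\xi''\gamma\,dt.
\]
Then $T(m')\le L(R(m',m'))-h\cdot m'/N$ for all $m'$, with equality at $m'=m$. By \eqref{eq:pde}, $L$ is locally Lipschitz on $[0,1)$ and, for a.e.\ $s$,
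\[
L'(s)=-\frac{\xi''(s)}2\Bigl[\frac1N\sum_{i\le N}\partial_{xx}\Theta_\gamma(s,h_i)+\gamma(s)\Bigl(\frac1N\sum_{i\le N}\partial_x\Theta_\gamma(s,h_i)^2-s\Bigr)\Bigr].
\]
The factor multiplying $\gamma(s)$ vanishes at $s=q$. So $L$ is differentiable at $q$ even if $\gamma$ jumps there, and $L'(q)=-\frac12\xi''(q)\e v_q$ for the process of $(\mu_m,\gamma)$. By Lemma \ref{lem:opt}(iii), $\e v_q=\chi(m)$. Therefore,
\begin{equation}\label{eq:super}
T(m')\le T(m)+V(m)\cdot(m'-m)+o(\|m'-m\|).
\end{equation}

\medskip
\noindent\textbf{Step 2: continuity of $T$ and $V$.}
Let $m_n\to m$. It is enough to prove convergence along a subsequence. By \eqref{eq:apriori}, Lemma \ref{lem:zero}(ii) applies to $\gamma_{m_n}$. By \eqref{eq:super}, the limit $\gamma$ satisfies
\[
T_\infty(\mu_m,\gamma)\le\liminf T(m_n)\le\limsup T(m_n)\le T(m).
\]
Hence $T(m_n)\to T(m)$ and, by uniqueness, $\gamma=\gamma_m$. The convex functions $\bar\Theta_{\gamma_{m_n}}(q_n,x)-m_{n,i}x$ converge locally uniformly to a function with the unique minimizer $h_i$, so their minimizers converge to $h_i$. Finally, by \eqref{eq:Delta},
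\[
(\xi'(1)-\xi'(q))\chi(m)=T(m)+\int_q^1(\xi'(1)-\xi'(s))\gamma_m(s)\,ds.
\]
Since $(1-s)\gamma_{m_n}(s)$ is uniformly bounded, dominated convergence gives $\chi(m_n)\to\chi(m)$.

\medskip
\noindent\textbf{Step 3: conclusion.}
Let $m,m'\in(-1,1)^N$ and $m_t=m+t(m'-m)$. The function
\[
t\mapsto T(m_t)-\int_0^tV(m_s)\cdot(m'-m)\,ds
\]
is continuous, and by \eqref{eq:super} its upper right Dini derivative is nonpositive everywhere. It is therefore nonincreasing, which gives $T(m')-T(m)\le\int_0^1V(m_s)\cdot(m'-m)\,ds$. Exchanging $m$ and $m'$ turns this into an equality. As $V$ is continuous, $\nabla T=V$.\qed

\end{document}
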